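\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nb}{\bar n}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Analytical key rates for discrete modulation schemes of continuous-variable\\ quantum key distribution with trusted detector noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Good key rates for discrete-modulated continuous-variable quantum key distribution with small constellations have so far required numerical optimization, because the known analytical bounds are loose. In this work, we bound the eavesdropper's information by an explicit one-dimensional integral. The bound holds against collective attacks for any constellation, distance and trusted detector noise, needs no photon-number cutoff, and is never weaker than the bound of Denys, Brown and Leverrier. For phase-shift keying we construct an undetectable attack that saturates it at high loss, which determines the asymptotic key rate in that regime. For four states, low noise and long distance, this rate exceeds the optimum of the quadrant key map used in numerical proofs by a factor of more than $1.4$, even when postselection is allowed.
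\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) \cite{BB84,Ekert} lets two parties create a secret key whose security rests on quantum mechanics. Continuous-variable (CV) protocols \cite{GG02,Weedbrook} do so with coherent states and coherent receivers. For Gaussian modulation, the asymptotic key rate is a simple function of a covariance matrix, since Gaussian attacks are optimal \cite{Wolf,GPC,NGA}. Real transmitters use finitely many states, and for them no comparable formula is known.

Two approaches to discrete modulation have been developed. The first minimizes the key rate numerically over the states compatible with the observations \cite{Lin2019}. Lin and L\"utkenhaus \cite{Lin2020} extended it to trusted detector noise. Under a photon-number cutoff assumption, they found for quadrature phase-shift keying (QPSK) that a noisy detector costs roughly a constant factor. Later work removed the cutoff \cite{Upadhyaya}, included finite-size effects \cite{Kanitschar}, and addressed coherent attacks \cite{Navarro,Kamin}. These proofs require a large optimization for each choice of parameters, and they give no formula for the rate.

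The second approach embeds Alice's system in bosonic modes and applies Gaussian extremality \cite{Ghorai}. It gives the explicit bound of Denys, Brown and Leverrier \cite{Denys} and the recent multimode bound of Mi \emph{et al.} \cite{Mi}. It works well for large, nearly Gaussian constellations. For QPSK the explicit bound is much more pessimistic than the numerical rates, and Ref.~\cite{Denys} asks whether a substantially tighter analytical bound exists.

In this work, we answer that question affirmatively. Our main contributions are the following.
\begin{enumerate}
\item We bound Eve's Holevo information in terms of the correlations of Bob's field with \emph{all} operators on Alice's finite-dimensional register (Theorem~\ref{th:main}). For phase-shift keying (PSK) this leads to an elementary formula valid at every distance (Theorem~\ref{th:closed}).
\item We show that the bound is never weaker than that of Ref.~\cite{Denys}. On a pure-loss channel with a fixed constellation, the latter gives no key at long distance, whereas our rate is proportional to the transmittance $\eta$.
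\item For PSK we match the bound, up to $O(\eta^{3/2}\ln^4(1/\eta))$, by an attack that reproduces every statistic of the honest channel (Theorem~\ref{th:tight}). For every constellation we obtain the exact long-distance scaling of the key rate and of the tolerable noise.
\item We bound from above the rate of the quadrant key map of Ref.~\cite{Lin2020}, and show that our rate exceeds it at long distance (Theorem~\ref{th:quadrant}).
\end{enumerate}

Several ingredients come from earlier work. Yamano \emph{et al.} \cite{Yamano} showed that Gaussian detector noise is equivalent to loss. Differentiating an information quantity along a Gaussian channel is the method of de Bruijn's identity, used classically in Ref.~\cite{GSV} and for quantum systems in Refs.~\cite{KS,DPT}; related derivatives occur in continuous measurement \cite{BL}. Our variational estimate of the derivative is of the type introduced in Ref.~\cite{PW} and applied to cryptography in Ref.~\cite{BFF}. Public announcement of the magnitude of Bob's outcome goes back to Ref.~\cite{LG}. As in Refs.~\cite{Lin2020,Denys}, we consider collective attacks in the asymptotic limit.

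The paper is organized as follows. Section~\ref{sec:background} describes the protocol. Section~\ref{sec:detector} treats the detector and states the main inequality, and Sec.~\ref{sec:opt} turns it into key rates. Section~\ref{sec:nops} proves tightness at high loss, and Sec.~\ref{sec:ps} compares with the postselected quadrant protocol. We conclude in Sec.~\ref{sec:summary}. The longer derivations are in the Appendices. Logarithms are natural, and $g(x)=(x+1)\ln(x+1)-x\ln x$.

\section{Background}\label{sec:background}

\subsection{Protocol}

Alice chooses $x\in\{0,\dots,M-1\}$ with probability $p_x>0$ and sends the coherent state $\ket{\alpha_x}$. The amplitudes are distinct, with $\sum_xp_x\alpha_x=0$ and $n_A=\sum_xp_x|\alpha_x|^2$. For $M$-PSK, $\alpha_x=\alpha e^{2\pi ix/M}$ with $\alpha>0$ and $p_x=1/M$. Bob's heterodyne detector returns $Y\in\mathbb C$, and a fine discretization of $Y$ is the raw key. With reverse reconciliation at efficiency $\beta$, the Devetak-Winter rate \cite{DW} is
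\begin{equation}\label{eq:rate}
R^\infty=\beta I(X;Y)-\chi_{\max},
\end{equation}
where $\chi_{\max}$ is the supremum of the Holevo information $\chi(Y;E)$ over all attacks compatible with the data.

For PSK an $M$-valued raw key achieves at least this rate. Bob keeps the index $Z$ of the angular sector containing $Y$ and announces $W=Ye^{-2\pi iZ/M}$. The rate is then $\beta I(X;Z|W)-I(Z;E|W)$. The second term is at most $\chi(Y;E)$. On a phase-covariant channel $W$ is independent of $X$, so the first term equals $\beta I(X;Y)$. For QPSK this is the protocol of Ref.~\cite{Lin2020} with one additional announcement.

\subsection{Review of security proof method}

In the source-replacement picture Alice prepares $\ket\Phi=\sum_x\sqrt{p_x}\ket x_A\ket{\alpha_x}$. The channel produces a state $\rho_{AB}$, and Eve holds its purification. The marginal $\rho_A$ is fixed. It has full rank because distinct coherent states are linearly independent. We write
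\begin{equation}
\rho_A=\sum_j\lambda_j\ket{\tilde j}\bra{\tilde j},\qquad \hat\alpha=\sum_x\alpha_x\ket x\bra x,\qquad \ev O=\Tr(\rho_{AB}O),
\end{equation}
and $T_{ij}=\bra{\tilde i}T\ket{\tilde j}$ for an operator $T$ on $A$. Let $b$ be Bob's annihilation operator. The only data we use are the conditional means $b_x$ of $b$ and the mean photon number $N=\ev{b^\dagger b}<\infty$. The excess photon number is $\nb=N-\sum_xp_x|b_x|^2$.

\section{Noisy heterodyne detection}\label{sec:detector}

\subsection{POVM description}

Let the detector have efficiency $\eta_d$ and electronic noise $\nu_{\rm el}$. Its positive operator-valued measure (POVM) consists of displaced thermal states with mean photon number $(1-\eta_d+\nu_{\rm el})/\eta_d$ \cite{Lin2020}. A thermal state with mean photon number $n$ has the normally ordered form $(1+n)^{-1}:\!e^{-b^\dagger b/(1+n)}\!:$. After dividing the outcome by $\sqrt{1+\nu_{\rm el}}$, the POVM therefore becomes
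\begin{equation}\label{eq:povm}
G_y=\frac1\pi:\!e^{-(\bar y-\sqrt\kappa\,b^\dagger)(y-\sqrt\kappa\,b)}\!:\,,\qquad \kappa=\frac{\eta_d}{1+\nu_{\rm el}}\in(0,1].
\end{equation}
This is an ideal detector behind a trusted loss $1-\kappa$ \cite{Yamano}. We use the rescaled outcome from now on. The data are read off from $\mathbb E[Y|x]=\sqrt\kappa\,b_x$ and $\mathbb E|Y|^2=1+\kappa N$.

If the two homodyne arms have different values of $\kappa$, the outcome can be simulated by adding classical noise to that of a matched detector with the larger value. All our upper bounds on $\chi(Y;E)$ then hold with that larger value.

\subsection{Bound on the Holevo information}

Define an $M\times M$ matrix $C$ by
\begin{equation}\label{eq:C}
\Tr_B(b\,\rho_{AB})=C\rho_A .
\end{equation}
Then $\ev{T^\dagger b}=\ev{T^\dagger C}$ for every operator $T$ on $A$. Thus $C$ is the best approximation of $b$ by an operator of Alice, and the residual is
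\begin{equation}
r=N-\ev{C^\dagger C}=\ev{(b-C)^\dagger(b-C)}\ge0 .
\end{equation}
For $s\in[0,1]$ let
\begin{align}
m_C(s)&=\min_T\Big[N-2\re\ev{T^\dagger C}+(1-s)\ev{T^\dagger T}+s\ev{TT^\dagger}\Big]\label{eq:mvar}\\
&=N-\sum_{i,j}\frac{\lambda_j^2\,|C_{ij}|^2}{(1-s)\lambda_j+s\lambda_i}.\label{eq:m}
\end{align}
The second line follows by minimizing over each $T_{ij}$ separately. Adding $s$ to the bracket in Eq.~(\ref{eq:mvar}) gives $(1-s)\ev{(b-T)^\dagger(b-T)}+s\ev{(b-T)(b-T)^\dagger}$. Hence $s+m_C(s)\ge0$.

\begin{theorem}\label{th:main}
Let $\rho_{AB}$ have a finite-dimensional, full-rank marginal $\rho_A$ and $N<\infty$. Let $E$ purify it, and let $Y$ be the outcome of the POVM (\ref{eq:povm}). Then
\begin{equation}\label{eq:main}
\chi(Y;E)\le\mathcal B[m_C]:=\ln(1+\kappa N)+\int_0^1\ln\frac{s+m_C(s)}{s+(1-\kappa+\kappa s)\,m_C(s)}\,ds .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. We write the integrand as $\varphi_s(m_C(s))$, where
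\begin{equation}
\varphi_s(m)=\ln\frac{s+m}{s+a_sm},\qquad a_s=1-\kappa+\kappa s\in[s,1].
\end{equation}
Differentiating twice shows that $\varphi_s$ is increasing and concave on $m>-s$. Also $\varphi_s\le\ln(1/a_s)\le\ln(1/s)$.

\section{Key rate optimization problem}\label{sec:opt}

\subsection{Reformulation without Bob's Fock space}

The matrix $C$ of any compatible state is feasible for the problem
\begin{equation}\label{eq:opt}
\begin{aligned}
\text{maximize }\;&\mathcal B[m_C]\\
\text{subject to }\;&\bra xC\rho_A\ket x=p_xb_x\quad\text{for all }x,\\
&s+m_C(s)\ge0\quad\text{for }s=0,1 .
\end{aligned}
\end{equation}
The function $s+m_C(s)$ is concave in $s$, so the last line implies its nonnegativity on $[0,1]$. Since $m_C(s)$ is concave in $C$, this is a convex program in $M^2$ complex variables. Denote its value by $\chi^*$. Theorem~\ref{th:main} gives
\begin{equation}\label{eq:Rstar}
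R^\infty\ge R^*:=\beta I(X;Y)-\chi^* .
\end{equation}

It is useful to write $C=\hat B+\Delta$ with $\hat B=\sum_xb_x\ket x\bra x$. The linear constraints say that $\ev{D^\dagger\Delta}=0$ for every $D$ diagonal in the basis $\{\ket x\}$. Consequently
\begin{equation}\label{eq:budget}
\ev{\Delta^\dagger\Delta}+r=\nb .
\end{equation}
Eve divides the excess noise between a hidden correlation $\Delta$ with Alice and a residual $r$.

\subsection{Closed-form bounds}

For $M$-PSK the eigenvalues and eigenvectors of $\rho_A$ are
\begin{equation}
\lambda_j=e^{-\alpha^2}\!\!\sum_{n\equiv j\ ({\rm mod}\ M)}\frac{\alpha^{2n}}{n!},\qquad \ket{\tilde j}=\frac1{\sqrt M}\sum_xe^{2\pi ijx/M}\ket x .
\end{equation}
In this basis $\hat\alpha$ is $\alpha$ times the cyclic shift $j\mapsto j+1$.

Suppose that $b_x=\sqrt\eta\,\alpha_x$. The constraints imply $\sum_j\lambda_jC_{j+1,j}=\sqrt\eta\,\alpha$. Replace each $C_{j+1,j}$ by its real part $t_j$ and set all other entries to zero. This can only increase $m_C$, and the new matrix again satisfies the linear constraints. It therefore suffices to consider \emph{weighted shifts}, given by $M$ real numbers with
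\begin{equation}\label{eq:shift}
\sum_j\lambda_jt_j=\sqrt\eta\,\alpha,\qquad r=N-\sum_j\lambda_jt_j^2\ge0 .
\end{equation}

For any constellation we define
\begin{equation}\label{eq:FG}
\mathcal F(C)=\sum_{i,j}|C_{ij}|^2\lambda_i\lambda_j\frac{\ln\lambda_i-\ln\lambda_j}{\lambda_i-\lambda_j},\qquad
\mathcal G_\kappa(r)=g(r)-g\Big(\frac{(1-\kappa)r}{1+\kappa r}\Big).
\end{equation}
Difference quotients at equal arguments are understood as derivatives. For a weighted shift,
\begin{equation}
\mathcal F(C)=\sum_j\lambda_jh_jt_j^2,\qquad h_j=\frac{\ln(\lambda_j/\lambda_{j+1})}{\lambda_j/\lambda_{j+1}-1}.
\end{equation}

\begin{theorem}\label{th:closed}
(a) For every constellation and every feasible $C$,
\begin{equation}\label{eq:split}
\mathcal B[m_C]\le\kappa\mathcal F(C)+\mathcal G_\kappa(r)+2\kappa Nr\ln(1+1/r).
\end{equation}
(b) For $M$-PSK with $b_x=\sqrt\eta\,\alpha_x$, and for every $\Lambda>\max_jh_j$,
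\begin{equation}\label{eq:closed}
\chi^*\le\kappa\bigg[\Lambda N-\eta\alpha^2\Big(\sum_j\frac{\lambda_j}{\Lambda-h_j}\Big)^{-1}+e^{-\Lambda}+\nb^2+2N\nb\ln\Big(1+\frac1\nb\Big)\bigg].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:closed}. It uses only Eq.~(\ref{eq:shift}). Thus Eq.~(\ref{eq:closed}) holds for arbitrary data if one defines $\eta$ by $\re\ev{\hat\alpha^\dagger b}=\sqrt\eta\,\alpha^2$ and replaces $\nb$ by $N-\eta\alpha^2$.

\subsection{Comparison with covariance-matrix bounds}\label{sec:compare}

Suppose that $A$ is embedded in bosonic modes and that Gaussian extremality is applied with a phase-insensitive covariance matrix. This is the form used in Refs.~\cite{Ghorai,Denys} and, after symmetrization, in Ref.~\cite{Mi}. Appendix~\ref{app:gauss} shows that the Gaussian value of the Holevo information is exactly $\mathcal B[m^G]$. Here $m^G$ is given by Eq.~(\ref{eq:mvar}) with $T$ restricted to linear combinations of Alice's mode operators, so $m^G\ge m_C$. For each state, Theorem~\ref{th:main} is therefore at least as strong as every such bound, whatever the embedding and the number of modes. The same Appendix shows that the optimized value $\chi^*$ never exceeds the explicit bound of Ref.~\cite{Denys}.

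The improvement is large at long distance. On a pure-loss channel, $\nb=0$ forces $C=\sqrt\eta\,\hat\alpha$ and $r=0$, so $\chi^*\le\kappa\eta\mathcal F(\hat\alpha)$. In contrast, the bound of Ref.~\cite{Denys} is at least of order $\eta\ln(1/\eta)$ for any fixed finite constellation (Appendix~\ref{app:gauss}). It eventually exceeds $I(X;Y)=O(\eta)$.

\section{Key rate in the absence of postselection}\label{sec:nops}

\subsection{Channel model}

The bounds above assume nothing about the channel. To examine their tightness, we take the data of the Gaussian channel used in Ref.~\cite{Lin2020}, with transmittance $\eta$ and excess noise $\xi$ at the input. Bob receives displaced thermal states with
\begin{equation}
b_x=\sqrt\eta\,\alpha_x,\qquad\nb=\eta\xi/2,\qquad N=\eta n_A+\nb .
\end{equation}
We write $\ell=\ln(1/\eta)$ and assume $\xi\le\xi_0$ for some fixed $\xi_0$. The symbol $O(\cdot)$ refers to $\eta\to0$. Its constants depend only on the constellation, on $\xi_0$ and, in Sec.~\ref{sec:ps}, on the postselection radius.

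Rescale the outcome to unit noise variance, so that the signals are $u_x=\sqrt{\kappa\eta/(1+\kappa\nb)}\,\alpha_x$. Let $\gamma(y)=e^{-|y|^2}/\pi$, and let $P$ be the distribution of the rescaled outcome. Then $I(X;Y)=\mathbb E|u_x|^2-D(P\|\gamma)$, and Jensen's inequality gives $D(P\|\gamma)\le\ln\sum_{x,x'}p_xp_{x'}e^{2\re(\bar u_xu_{x'})}$. Hence
\begin{equation}\label{eq:MI}
I(X;Y)=\kappa\eta n_A+O(\eta^2).
\end{equation}
For QPSK, with $u=|u_x|^2$, the same estimate reads $I(X;Y)\ge u-2\ln\cosh u\ge u-u^2$.

\subsection{Optimal attack at high loss}

Call $C=\sqrt\eta\,\hat\alpha+\Delta$ \emph{balanced} if $r\ge0$ and, for all $x$,
\begin{equation}\label{eq:balanced}
\bra x\Delta\rho_A\ket x=0,\qquad\bra x\Delta\rho_A\Delta^\dagger\ket x=p_x\ev{\Delta^\dagger\Delta}.
\end{equation}
The choice $\Delta=0$ is balanced for every constellation. For PSK, every weighted shift obeying Eq.~(\ref{eq:shift}) is balanced, because $\Delta\rho_A\Delta^\dagger$ is then diagonal in the Fourier basis.

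\begin{proposition}\label{prop:attack}
For all sufficiently small $\eta$ and every balanced $C$, there is a collective attack that gives Bob exactly the honest displaced thermal state for each $x$ and satisfies
\begin{equation}\label{eq:attack}
\chi(Y;E)\ge\kappa\mathcal F(C)+\mathcal G_\kappa(r)-O(\eta^{3/2}\ell^4).
\end{equation}
\end{proposition}

The attack is constructed in Appendix~\ref{app:attack}. We combine it with Theorem~\ref{th:closed}(a), whose last term is $O(\eta^2\ell)$, and with the reduction to weighted shifts. This gives the following result.

\begin{theorem}\label{th:tight}
For $M$-PSK let
\begin{equation}\label{eq:chi0}
\chi_0=\max_t\Big[\kappa\sum_j\lambda_jh_jt_j^2+\mathcal G_\kappa\Big(N-\sum_j\lambda_jt_j^2\Big)\Big],
\end{equation}
where $t$ obeys Eq.~(\ref{eq:shift}). Then
\begin{equation}
\chi_0-O(\eta^{3/2}\ell^4)\le\chi_{\max}\le\chi^*\le\chi_0+O(\eta^2\ell).
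\end{equation}
This remains true if Alice and Bob constrain Eve by complete tomography of each of Bob's conditional states.
\end{theorem}

Thus $R^\infty=R^*+O(\eta^{3/2}\ell^4)$. No other proof technique and no additional test statistic can improve Eq.~(\ref{eq:Rstar}) at order $\eta$.

The theorem also quantifies how far the Gaussian attack is from optimal. The entangling cloner has $\Delta=0$, so its information is at most $\kappa\eta\alpha^2\bar h+\mathcal G_\kappa(\nb)+O(\eta^2\ell)$, where $\bar h=\sum_j\lambda_jh_j$. Fix $\xi>0$ and choose $t_j=\sqrt\eta\,\alpha[1+(h_j-\bar h)/\ell]$. Let $V=\sum_j\lambda_j(h_j-\bar h)^2$. This is positive, because equal $h_j$ would force $\rho_A$ to be maximally mixed. The first term of Eq.~(\ref{eq:chi0}) increases by $2\kappa\eta\alpha^2V/\ell+O(\eta/\ell^2)$. The residual decreases by $\eta\alpha^2V/\ell^2$, and $\mathcal G_\kappa'=\kappa\ell+O(1)$ in that range. Eve therefore beats the entangling cloner by at least $\kappa\eta\alpha^2V/\ell-O(\eta/\ell^2)$, with constants that here depend on $\xi$.

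\subsection{Long-distance scaling and detector imperfection}

\begin{corollary}\label{cor:law}
Fix any constellation and any $\kappa$. If $\eta\to0$ and $\xi\ln(1/\eta)\to\mu<\infty$, then
\begin{equation}\label{eq:law}
\lim\frac{R^\infty}{\kappa\eta}=\lim\frac{R^*}{\kappa\eta}=\beta n_A-\mathcal F(\hat\alpha)-\frac\mu2 .
\end{equation}
\end{corollary}

\begin{proof}
Here $\xi\to0$. By Eq.~(\ref{eq:budget}), $\mathcal F(C)=\eta[\mathcal F(\hat\alpha)+O(\sqrt\xi)]$ for all feasible $C$. Moreover $\mathcal G_\kappa(r)\le\mathcal G_\kappa(\nb)=\kappa\eta[\mu/2+o(1)]$. Theorem~\ref{th:closed}(a) then bounds $\chi^*$ from above, and Proposition~\ref{prop:attack} with $\Delta=0$ gives the matching lower bound on $\chi_{\max}$. Equation~(\ref{eq:MI}) completes the proof.
\end{proof}

When $\beta n_A>\mathcal F(\hat\alpha)$, the noise threshold is thus asymptotic to $2[\beta n_A-\mathcal F(\hat\alpha)]/\ln(1/\eta)$, whatever the detector.

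The constant detector penalty seen numerically in Ref.~\cite{Lin2020} also has an analytical counterpart. Expanding $g$ gives $\mathcal G_\kappa(r)=\kappa\mathcal G_1(r)+r(1-\kappa)\ln(1-\kappa)+O(\eta^2\ell)$, and the middle term lies in $[-\nb/e,0]$. By Theorem~\ref{th:tight}, the PSK rate as a function of $\kappa$ obeys
\begin{equation}
\kappa R^\infty(1)\le R^\infty(\kappa)\le\kappa R^\infty(1)+\nb/e
\end{equation}
up to $O(\eta^{3/2}\ell^4)$. The penalty is the factor $\eta_d/(1+\nu_{\rm el})$.

\subsection{Example}

The following numbers are direct substitutions into the formulas above. For QPSK with $\alpha=0.7$,
\begin{equation*}
\lambda\approx(0.61410,\,0.30033,\,0.07356,\,0.01201),\qquad h\approx(0.6846,\,0.4563,\,0.3537,\,4.0126),
\end{equation*}
and $\bar h\approx0.6317$. With $\beta=0.95$, the right-hand side of Eq.~(\ref{eq:law}) is approximately $0.156-\mu/2$.

For a finite distance, take $\eta=0.01$ ($100$ km at $0.2$ dB/km) and $\xi=0.01$. Use the detector with $\eta_d=0.552$ and $\nu_{\rm el}=0.015$ considered in Ref.~\cite{Lin2020}, so that $\kappa\approx0.5438$. Equation~(\ref{eq:closed}) with $\Lambda=10.5$ gives $\chi^*\le0.3765\,\kappa\eta$, and the estimate below Eq.~(\ref{eq:MI}) gives $\beta I(X;Y)\ge0.4642\,\kappa\eta$. The key rate exceeds $6.8\times10^{-4}$ bits per pulse. No expansion in $\eta$ enters this bound.

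\section{Comparison with the key rate with postselection}\label{sec:ps}

In the QPSK protocol of Ref.~\cite{Lin2020}, Bob discards the outcomes with $|y|<\varrho$, where $\varrho=\Delta_a/\sqrt{1+\nu_{\rm el}}$ in terms of the parameter $\Delta_a$ used there. He keeps only the quadrant $Z$ of the other outcomes. The exact value of that optimization problem, without cutoff, is
\begin{equation}
R_{\rm quad}=\inf\,p_{\rm pass}\big[\beta I(X;Z|{\rm pass})-\chi(Z;E|{\rm pass})\big],
\end{equation}
with the infimum over compatible attacks. Any valid asymptotic bound for this key map and error-correction cost is at most $R_{\rm quad}$. Define
\begin{equation}
\theta(\varrho)=\frac8{\pi^2}\,e^{\varrho^2}J(\varrho)^2,\qquad J(\varrho)=\int_\varrho^\infty2t^2e^{-t^2}dt .
\end{equation}

\begin{theorem}\label{th:quadrant}
For QPSK and any fixed $\varrho\ge0$,
\begin{equation}
R_{\rm quad}\le\theta(\varrho)\big[R^*+\kappa\nb(1+\varrho^2)\big]+O(\eta^{3/2}\ell^4).
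\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:quad}. Without postselection, $\theta(0)=2/\pi$. The maximum of $\theta$ occurs at the unique solution of $J=2\varrho e^{-\varrho^2}$, that is, of $\frac{\sqrt\pi}2\operatorname{erfc}\varrho=\varrho e^{-\varrho^2}$. This solution lies between $0.53$ and $0.535$, and there $\theta=32\varrho^2e^{-\varrho^2}/\pi^2<0.70$.

In the regime of Corollary~\ref{cor:law} we have $\nb=o(\eta)$. Whenever the limit (\ref{eq:law}) is positive, it follows that
\begin{equation}
\limsup\frac{R_{\rm quad}}{R^*}\le\theta(\varrho)<0.70 .
\end{equation}
At equal $\alpha$ and $\beta$, our rate is thus asymptotically more than $1.4$ times the best rate of the quadrant key map, and at least $\pi/2$ times its rate without postselection. The gain comes from using all of Bob's outcome in reconciliation. Theorem~\ref{th:main} makes this possible by bounding Eve's information on the continuous outcome tightly.

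\section{Summary and future directions}\label{sec:summary}

We have derived an analytical, cutoff-free key rate for discrete modulation with a trusted noisy detector. It contains the phase-insensitive covariance-matrix bounds as restrictions of one variational formula. For PSK it is optimal at order $\eta$, and for every constellation it gives the exact long-distance law (\ref{eq:law}).

The analysis has three limitations. First, it is asymptotic and restricted to collective attacks, so it complements the finite-size results of Refs.~\cite{Kanitschar,Navarro,Kamin} and does not replace them. A R\'enyi version of Theorem~\ref{th:main} with bounded test statistics would be a natural route to an analytical finite-size rate.

Second, Theorems~\ref{th:main} and \ref{th:closed} hold at all distances, but tightness and the comparison in Theorem~\ref{th:quadrant} are proved only as $\eta\to0$. We have not optimized the error terms. At short distance a numerical proof may give a higher rate.

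Third, mismatched homodyne arms are covered only through the larger value of $\kappa$. It would be interesting to find a tight formula for that case and for homodyne detection.

\appendix

\section{Derivation of Theorem~\ref{th:main}}\label{app:main}

For a positive definite matrix $\sigma$ with eigenvalues $f_a$, the squared Kubo-Mori norm is, in the eigenbasis of $\sigma$,
\begin{equation}\label{eq:KM}
\|\Theta\|_\sigma^2=\sum_{a,a'}|\Theta_{aa'}|^2\,\frac{\ln f_a-\ln f_{a'}}{f_a-f_{a'}}=\int_0^1ds\sum_{a,a'}\frac{|\Theta_{aa'}|^2}{(1-s)f_a+sf_{a'}} .
\end{equation}

\subsection{Reduction to finitely many photons}

Let $\ket\psi$ purify $\rho_{AB}$. Project $B$ onto at most $n$ photons and normalize. Since $N<\infty$, the resulting $\rho_A$, $N$ and $C$ converge to the original ones as $n\to\infty$. So does $m_C(s)$ for each $s$. The joint state of $Y$ and $E$ converges in trace norm, and $\chi(Y;E)$ is lower semicontinuous because it is a relative entropy \cite{OP}. Since $\varphi_s\le\ln(1/s)$, Fatou's lemma shows that the limit superior of the right-hand side of Eq.~(\ref{eq:main}) is at most its value for the original state.

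It therefore suffices to treat a vector $\ket\psi$ with at most $n$ photons. We restrict $E$ to the finite-dimensional support of $\rho_E$.

\subsection{Derivative with respect to the detector efficiency}

For $0<k<1$ and $z\in\mathbb C$, let
\begin{equation}
K=(1-k)^{b^\dagger b/2}e^{\bar zb},\qquad\gamma_k(z)=\frac{e^{-|z|^2/k}}{\pi k},\qquad\ket\phi=K\ket\psi,\qquad\sigma=\Tr_{AB}\ket\phi\bra\phi .
\end{equation}
Then $K^\dagger K={}:\!e^{zb^\dagger+\bar zb-kb^\dagger b}\!:$. Hence $\gamma_kK^\dagger K\,d^2z$ is the POVM (\ref{eq:povm}) of efficiency $k$ in the variable $z=\sqrt k\,y$. Define
\begin{equation}
\mathcal D(k)=\int\gamma_k\Tr(\sigma\ln\sigma)\,d^2z-\Tr(\rho_E\ln\rho_E).
\end{equation}
The entries of $\sigma$ are polynomials in $\sqrt k$, $y$ and $\bar y$. Thus $\mathcal D$ extends continuously to $[0,1]$, with $\mathcal D(0)=0$.

Let $P$ be the density of $Y$ at efficiency $\kappa$. By the definition of the Holevo information, $\chi(Y;E)=\mathcal D(\kappa)-D(P\|\gamma)$. A Gaussian maximizes the entropy at fixed $\mathbb E|Y|^2=1+\kappa N$, so $D(P\|\gamma)\ge\kappa N-\ln(1+\kappa N)$. Therefore
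\begin{equation}\label{eq:chiD}
\chi(Y;E)\le\mathcal D(\kappa)-\kappa N+\ln(1+\kappa N).
\end{equation}

On the space with at most $n$ photons, $K$ and $K^{-1}$ are polynomially bounded in $|z|$, locally uniformly in $k\in(0,1)$. So are $\sigma$, its derivatives and $\sigma^{-1}$. We may thus differentiate under the integral and integrate by parts. The normally ordered form of $K^\dagger K$ gives $\partial_k\sigma=-\partial_z\partial_{\bar z}\sigma$, while $\partial_k\gamma_k=\partial_z\partial_{\bar z}\gamma_k$. The terms containing $\ln\sigma$ then cancel, and
\begin{equation}\label{eq:debruijn}
\mathcal D'(k)=\int\gamma_k\,(\partial_k+\partial_z\partial_{\bar z})\Tr(\sigma\ln\sigma)\,d^2z=\int\gamma_k\,\|\partial_{\bar z}\sigma\|_\sigma^2\,d^2z .
\end{equation}
Set $c=b/\sqrt{1-k}$. Since $\partial_{\bar z}K=Kb=cK$, we have $\partial_{\bar z}\sigma=\Tr_{AB}(c\ket\phi\bra\phi)$.

\subsection{Variational estimate}

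Take a Schmidt decomposition $\ket\phi=\sum_a\sqrt{f_a}\ket{w_a}_{AB}\ket a_E$. Then $(\partial_{\bar z}\sigma)_{aa'}=\sqrt{f_af_{a'}}\bra{w_{a'}}c\ket{w_a}$. For complex numbers $\zeta_1,\zeta_2$ and $0<s<1$, the Cauchy-Schwarz inequality gives
\begin{equation}
\frac{f_af_{a'}|\zeta_1+\zeta_2|^2}{(1-s)f_a+sf_{a'}}\le\frac{f_a|\zeta_1|^2}s+\frac{f_{a'}|\zeta_2|^2}{1-s}.
\end{equation}
Apply this to the matrix elements of any decomposition $c=c_1+c_2$ into operators on $AB$, and sum over $a$ and $a'$. By Bessel's inequality, the $s$-integrand of Eq.~(\ref{eq:KM}) is at most
\begin{equation}
\frac{\bra\phi c_1^\dagger c_1\ket\phi}s+\frac{\bra\phi c_2c_2^\dagger\ket\phi}{1-s}.
\end{equation}

Write $\avg O=\int\gamma_k\bra\phi O\ket\phi\,d^2z$, where $O$ may depend on $z$. Choose $c_2=(1-s)v$ and $c_1=c-c_2$, with an operator $v$ that may depend on $s$ and $z$. Since $\avg{c^\dagger c}=N$, expanding the squares gives
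\begin{equation}\label{eq:cost}
\mathcal D'(k)\le\int_0^1\Big[N+\frac{1-s}s\,\mathcal E_s(v)\Big]ds,\qquad
\mathcal E_s(v)=N-2\re\avg{v^\dagger c}+(1-s)\avg{v^\dagger v}+s\avg{vv^\dagger}.
\end{equation}
The bracket is nonnegative, being an average of a sum of squares.

\subsection{Choice of the test operator}

For a coherent input of amplitude $\omega$, the outcome $z$ is Gaussian with mean $k\omega$ and variance $k$. The integrals of $\gamma_kK^\dagger K$ against $1$, $z$ and $|z|^2$ are therefore $1$, $kb$ and $k+k^2b^\dagger b$. For any operator $T$ on $A$ it follows that $\avg T=\ev T$ and
\begin{equation}
\avg{T^\dagger c}=\avg{T^\dagger z/k}=\ev{T^\dagger C},\quad
\avg{\bar zc/k}=N,\quad
\avg{|z/k|^2}=N+\frac1k,\quad
\avg{cc^\dagger}=N+\frac1{1-k}.
\end{equation}
Let $T$ be the minimizer in Eq.~(\ref{eq:mvar}), and abbreviate $m=m_C(s)$. Take
\begin{equation}
v=(1-q_1-q_2)\,T+q_1c+q_2\,z/k
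\end{equation}
with real $q_1,q_2$. The operators $T$, $c$ and $z$ commute with each other and with each other's adjoints. Substituting the moments above gives
\begin{equation}
\mathcal E_s(v)=(1-q_1-q_2)^2m+q_1^2\,\frac s{1-k}+q_2^2\,\frac1k .
\end{equation}
Put $d=s+(1-k+ks)m$. This is positive, because $d=(1-k+ks)(s+m)+ks(1-s)$. The choice $q_1=(1-k)m/d$ and $q_2=ksm/d$ gives $1-q_1-q_2=s/d$ and $\mathcal E_s(v)=sm/d$. Thus
\begin{equation}
\mathcal D'(k)\le\int_0^1\Big[N+\frac{(1-s)\,m}{s+m-k(1-s)m}\Big]ds .
\end{equation}
We integrate over $0<k<\kappa$ and exchange the integrals, which is allowed since the bracket is nonnegative. The result is $\mathcal D(\kappa)\le\kappa N+\int_0^1\varphi_s(m_C(s))\,ds$. Together with Eq.~(\ref{eq:chiD}), this proves Theorem~\ref{th:main}.

\section{Derivation of Theorem~\ref{th:closed}}\label{app:closed}

Let $N_C=\ev{C^\dagger C}=N-r$ and
\begin{equation}
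f(s)=\sum_{i,j}\frac{\lambda_i\lambda_j|C_{ij}|^2}{(1-s)\lambda_j+s\lambda_i}\ge0,\qquad\text{so that}\quad\int_0^1f(s)\,ds=\mathcal F(C).
\end{equation}
Equation~(\ref{eq:m}) is equivalent to $(1-s)[m_C(s)-r]=s[f(s)-N_C]$. We bound the concave function $\varphi_s$ by its tangent at $r$. Using $\varphi_s'(r)=\kappa s(1-s)/[(s+r)(s+a_sr)]$, we find
\begin{equation}
\varphi_s(m_C(s))\le\varphi_s(r)+\kappa\,\frac{s^2}{(s+r)(s+a_sr)}\,[f(s)-N_C].
\end{equation}
The fraction lies between $1-2r/(s+r)$ and $1$. Hence
\begin{equation}
\int_0^1\varphi_s(m_C(s))\,ds\le\int_0^1\varphi_s(r)\,ds+\kappa\mathcal F(C)-\kappa N_C+2\kappa N_C\,r\ln(1+1/r).
\end{equation}
We also have $\ln(1+\kappa N)\le\ln(1+\kappa r)+\kappa N_C$. Finally, the identity
\begin{equation}\label{eq:gint}
\int_0^1\ln(s+x)\,ds=g(x)-1
\end{equation}
gives
\begin{equation}\label{eq:Gint}
\mathcal G_\kappa(r)=\ln(1+\kappa r)+\int_0^1\varphi_s(r)\,ds .
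\end{equation}
These three relations prove part (a). Equation~(\ref{eq:Gint}) also shows that $\mathcal G_\kappa$ is increasing.

For part (b), note that $\varphi_s(r)=-\ln[1-\kappa(1-s)r/(s+r)]$ is convex in $\kappa$ and vanishes at $\kappa=0$. It is therefore at most $\kappa$ times its value at $\kappa=1$. By Eq.~(\ref{eq:Gint}),
\begin{equation}\label{eq:Gbound}
\mathcal G_\kappa(r)\le\kappa r\,[1+\ln(1+1/r)]\le\kappa\,[r\ln(e/r)+r^2]\le\kappa\,[\Lambda r+e^{-\Lambda}+r^2].
\end{equation}
The last step uses the tangent of $r\ln(e/r)$ at $r=e^{-\Lambda}$. For a weighted shift, the Cauchy-Schwarz inequality and Eq.~(\ref{eq:shift}) give $r\le\nb$ and
\begin{equation}
\mathcal F(C)+\Lambda r=\Lambda N-\sum_j\lambda_j(\Lambda-h_j)t_j^2\le\Lambda N-\eta\alpha^2\Big(\sum_j\frac{\lambda_j}{\Lambda-h_j}\Big)^{-1}.
\end{equation}
Since $r\ln(1+1/r)$ is increasing, inserting these bounds in part (a) proves Eq.~(\ref{eq:closed}).

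\section{Relation to Gaussian extremality}\label{app:gauss}

Let $o_1,\dots,o_l$ contain one operator from each of Alice's modes, either the annihilation or the creation operator. A phase-insensitive Gaussian state is a centered one specified by the moments $\ev{o^\dagger o'}$, with $\ev{oo'}=0$, for $o,o'\in\{o_1,\dots,o_l,b\}$. Define the matrix
\begin{equation}
\Gamma_s(o,o')=(1-s)\ev{o^\dagger o'}+s\ev{o'o^\dagger}.
\end{equation}
The Bogoliubov transformation to normal modes acts on $\Gamma_s$ by a congruence whose determinant has modulus one. It makes $\Gamma_s$ diagonal, with entries $n_i+s$ or $n_i+1-s$, where the $n_i$ are the thermal occupation numbers. By Eq.~(\ref{eq:gint}), the entropy of the state is the number of modes plus $\int_0^1\ln\det\Gamma_s\,ds$.

Let $\Gamma^A_s$ be Alice's block, and let $s+m^G(s)$ be its Schur complement. Then $m^G$ is the minimum in Eq.~(\ref{eq:mvar}) over the span of the $o_i$, with $\ev{T^\dagger b}$ in place of $\ev{T^\dagger C}$.

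Model the detector by a beam splitter of transmittance $\kappa$ with reflected mode $B'$. The Holevo information is $S(AB)-S(AB'|Y)$. In the matrix $\Gamma_s$ of $(A,B',Y)$, the Schur complement of Alice's block is
\begin{equation}
\begin{pmatrix}s+(1-\kappa)m^G&\sqrt{\kappa(1-\kappa)}\,m^G\\ \sqrt{\kappa(1-\kappa)}\,m^G&1+\kappa m^G\end{pmatrix},
\end{equation}
with determinant $s+a_sm^G$. Conditioning on $Y$ divides the full determinant by $\mathbb E|Y|^2=1+\kappa N$. The factors $\det\Gamma_s^A$ cancel between the two entropies, and the Gaussian Holevo information equals $\mathcal B[m^G]$.

Compressing a mode operator to the support of $\rho_A$ preserves $\ev{T^\dagger b}$ and does not increase $\ev{T^\dagger T}$ or $\ev{TT^\dagger}$. Hence $m_C\le m^G$, and $\mathcal B[m_C]\le\mathcal B[m^G]$.

Reference~\cite{Denys} uses one mode $a$ with $\ev{a^\dagger a}=n_A$ and a lower bound $Q$ on $\re\ev{ab}$, which we take to be nonnegative. Its bound is therefore $\mathcal B[m^G]$ with
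\begin{equation}
m^G(s)=N-\frac{Q^2}{n_A+1-s}.
\end{equation}
Let $T$ be the compression of $a^\dagger$. For every $C$ feasible in Eq.~(\ref{eq:opt}), Eq.~(\ref{eq:budget}) and the Cauchy-Schwarz inequality give
\begin{equation}
\re\ev{T^\dagger C}\ge\re\ev{T^\dagger\hat B}-\sqrt{\nb w},\qquad w=\min_{D\text{ diagonal}}\ev{(T-D)^\dagger(T-D)} .
\end{equation}
The value $Q$ of Ref.~\cite{Denys} is this right-hand side with $\nb$ replaced by $N-(\re\ev{\hat\alpha^\dagger b})^2/n_A$, which is at least $\nb$. Using real multiples of $T$ in Eq.~(\ref{eq:mvar}) shows that $m_C\le m^G$ for every feasible $C$. Thus $\chi^*$ is at most their bound.

On a pure-loss channel $Q=\sqrt\eta\,\re\ev{a\hat\alpha}$. The inequality $|\ev{a\hat\alpha}|^2\le n_A(n_A+1)$ is strict. Equality would make the support of $\rho_A$ invariant under $a^\dagger$, which has no eigenvector. Hence $m^G(s)=\eta r_0+O(\eta s)$ with a constant $r_0>0$. Now use $\varphi_s(m)\ge\kappa(1-s)m/(s+m)$. On a fixed interval $[0,s_0]$ we have $m^G\ge\eta r_0/2$, which contributes at least $\kappa\eta r_0\ell/2-O(\eta)$ to the integral. The remaining interval contributes $O(\eta)$. This proves the last claim of Sec.~\ref{sec:compare}.

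\section{Construction and analysis of the attack}\label{app:attack}

\subsection{Construction}

Eve has two registers. The register $E_1$ is a copy of the span of the signal states, and $E_2$ has a basis $\ket0,\ket1,\dots$. Regard $\ket\Phi$ as a vector on $AE_1$, and let $\tau=\Tr_A\ket\Phi\bra\Phi$.

Define vectors $\ket{d_x}$ by $\Delta\ket\Phi=\sum_x\sqrt{p_x}\ket x\ket{d_x}$. By Eqs.~(\ref{eq:budget}) and (\ref{eq:balanced}), $\ket{d_x}$ is orthogonal to $\ket{\alpha_x}$ and has squared norm $\nb-r$. For each $x$, the vectors
\begin{equation}
\ket{e_{x,1}}=\frac{\ket{d_x}\ket0+\sqrt r\,\ket{\alpha_x}\ket1}{\sqrt\nb},\qquad\ket{e_{x,n}}=\ket{\alpha_x}\ket n\quad(n\ne1)
\end{equation}
are therefore orthonormal. With the displacement operator $\hat D$ acting on $B$, let
\begin{equation}
\ket{\psi_x}=\hat D(\sqrt\eta\,\alpha_x)\sum_{n\ge0}\sqrt{\frac{\nb^n}{(1+\nb)^{n+1}}}\;\ket n_B\ket{e_{x,n}} .
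\end{equation}
If $\nb=0$, only the term $n=0$ is present. The marginal of $\ket{\psi_x}$ on $B$ is exactly the honest state. Moreover, $\ket{\psi_x}$ is the sum of $\ket0_B\ket{\alpha_x}\ket0$, a term of norm $O(\sqrt\eta)$ with one photon in $B$, and a remainder of norm $O(\eta)$.

To obtain a channel, we must make the Gram matrix of these vectors equal to the Gram matrix $H_0>0$ of the signals. Let $H$ be a Hermitian matrix with unit diagonal in a small fixed closed ball around $H_0$. Using $H^{1/2}$ and Gram-Schmidt orthogonalization, choose unitaries $U_x(H)$ on $E_1$, smooth in $H$, such that $U_x(H_0)=1$ and the vectors $U_x(H)\ket{\alpha_x}$ have Gram matrix $H$.

The vectors $U_x(H)\ket{\psi_x}$ then have Gram matrix $H+\delta(H)$. Here $\delta$ is continuous, Hermitian, zero on the diagonal and uniformly $O(\eta)$, because the terms of order $\sqrt\eta$ are orthogonal to the vacuum of $B$. For small $\eta$, the map $H\mapsto H_0-\delta(H)$ sends the ball into itself. Brouwer's theorem gives a fixed point, at which $U_x=1+O(\eta)$.

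The map $\ket{\alpha_x}\mapsto U_x\ket{\psi_x}$ now preserves inner products, and so it defines an attack. The unitaries do not change Bob's states. In the order $B$, $AE_1$, $E_2$, the global state is
\begin{equation}\label{eq:Psi}
\ket\Psi=\ket0\ket\Phi\ket0+\ket1\big(C\ket\Phi\ket0+\sqrt r\,\ket\Phi\ket1\big)+O(\eta).
\end{equation}

\subsection{Eve's conditional states}

Given the outcome $y$, Eve's unnormalized state is $\gamma(y)\Tr_{AB}(K\ket\Psi\bra\Psi K^\dagger)$ with $K=(1-\kappa)^{b^\dagger b/2}e^{\sqrt\kappa\,\bar yb}$. The region $|y|>\ell$ has probability $O(\eta^2)$, both under $\gamma$ and under the true distribution.

Bob's states are displaced thermal states with $O(\eta)$ photons. The $n$-photon component of $\ket\Psi$ therefore has norm at most $(c_0\sqrt\eta)^n$ for a constant $c_0$. Also $\|K\ket n\|\le(1+|y|)^n$. For $|y|\le\ell$, the operator $K$ thus maps the remainder in Eq.~(\ref{eq:Psi}) to a vector of norm $O(\eta\ell^2)$. On the main terms it acts by $K\ket0=\ket0$ and $K\ket1=\sqrt\kappa\,\bar y\ket0+\sqrt{1-\kappa}\ket1$. Since $\bra\Phi C\ket\Phi=\sum_xp_xb_x=0$, the density of $y$ is $\gamma(y)[1+O(\eta\ell^2)]$.

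Let Eve reset the levels $n\ge2$ of $E_2$ to $\ket0$, which cannot increase her information. Let $\mathcal A$ be either a point with $|y|\le\ell$ or a fixed region of positive measure. Denote by $y_{\mathcal A}$ and $v_{\mathcal A}$ the mean and variance of $y$ under $\gamma$ conditioned on $\mathcal A$. Put $\Theta=\Tr_A(C\ket\Phi\bra\Phi)$, which is traceless and $O(\sqrt\eta)$. In the basis of $E_2$, the blocks of Eve's normalized state given $\mathcal A$ are
\begin{equation}\label{eq:blocks}
\begin{aligned}
\sigma_{00}&=\tau+\sqrt\kappa\,(\bar y_{\mathcal A}\Theta+y_{\mathcal A}\Theta^\dagger)+O(\eta\ell^2),\\
\sigma_{10}&=\sqrt{\kappa r}\,\bar y_{\mathcal A}\,\tau+O(\eta\ell^2),\\
\sigma_{11}&=r\,(1-\kappa+\kappa v_{\mathcal A}+\kappa|y_{\mathcal A}|^2)\,\tau+O(\eta^{3/2}\ell^3).
\end{aligned}
\end{equation}
We draw three consequences.

(i) The state of the qubit $E_2$ has determinant $r(1-\kappa+\kappa v_{\mathcal A})+O(\eta^{3/2}\ell^3)$. Its smaller eigenvalue has the same expansion. By continuity of the binary entropy,
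\begin{equation}\label{eq:SE2}
S(E_2|\mathcal A)=g\big(r(1-\kappa+\kappa v_{\mathcal A})\big)+O(\eta^{3/2}\ell^4).
\end{equation}

(ii) Let $\mathcal P$ be a fixed region with $y_{\mathcal P}=0$. The states of $E_1$ are small perturbations of the fixed full-rank state $\tau$. Taylor expansion of the relative entropy gives
\begin{equation}\label{eq:DE1}
D(\sigma_{E_1}^{\mathcal A}\|\sigma_{E_1}^{\mathcal P})=\frac\kappa2\,\|\bar y_{\mathcal A}\Theta+y_{\mathcal A}\Theta^\dagger\|_\tau^2+O(\eta^{3/2}\ell^3).
\end{equation}
In the Schmidt basis of $\ket\Phi$ we have $\Theta_{ji}=\sqrt{\lambda_i\lambda_j}\,C_{ij}$, so $\|\Theta\|^2_\tau=\|\Theta^\dagger\|_\tau^2=\mathcal F(C)$.

(iii) The two registers are nearly uncorrelated given $\mathcal P$. To see this, let $\omega=\tau\otimes\operatorname{diag}(1-w,w)$ with $w=r(1-\kappa+\kappa v_{\mathcal P})+\eta^{3/2}\ell^3$. Then
\begin{equation}
I(E_1;E_2|\mathcal P)\le D(\sigma^{\mathcal P}\|\omega)\le\|\sigma^{\mathcal P}-\omega\|_\omega^2 .
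\end{equation}
The second inequality follows by bounding the operator concave function $\ln$ by its tangent at $\omega$. The three blocks of $\sigma^{\mathcal P}-\omega$ are $O(\eta\ell^2)$, $O(\eta\ell^2)$ and $O(\eta^{3/2}\ell^3)$. Their weights in Eq.~(\ref{eq:KM}) are $O(1)$, $O(\ell)$ and $O(1/w)$. Hence
\begin{equation}\label{eq:IE}
I(E_1;E_2|\mathcal P)=O(\eta^{3/2}\ell^3).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:attack}}

Nonnegativity of $I(E_1;E_2|Y)$ is equivalent to
\begin{equation}\label{eq:super}
\chi(Y;E_1E_2)\ge\chi(Y;E_1)+\chi(Y;E_2)-I(E_1;E_2).
\end{equation}
Take $\mathcal P=\mathbb C$, for which $v_{\mathcal P}=1$, and let $\mathcal A$ run over points, for which $v_{\mathcal A}=0$. The outcomes with $|y|>\ell$ contribute nonnegatively to $\chi(Y;E_1)$, and they contribute $O(\eta^2)$ to $S(E_2|Y)$.

Under $\gamma$, the mean of $y^2$ is $0$ and that of $|y|^2$ is $1$. Averaging Eq.~(\ref{eq:DE1}) therefore gives $\chi(Y;E_1)\ge\kappa\mathcal F(C)-O(\eta^{3/2}\ell^3)$. Equation~(\ref{eq:SE2}) gives
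\begin{equation}
\chi(Y;E_2)=g(r)-g((1-\kappa)r)+O(\eta^{3/2}\ell^4)=\mathcal G_\kappa(r)+O(\eta^{3/2}\ell^4).
\end{equation}
Together with Eqs.~(\ref{eq:IE}) and (\ref{eq:super}), this proves Eq.~(\ref{eq:attack}).

\subsection{Proof of Theorem~\ref{th:quadrant}}\label{app:quad}

Use the attack for the maximizer of Eq.~(\ref{eq:chi0}). It reproduces all the data, so it is feasible in the definition of $R_{\rm quad}$. Let $\mathcal P=\{|y|\ge\varrho\}$, and let $\mathcal A_z$ be its four quadrants, with means $y_z$ under $\gamma$. With $p=e^{-\varrho^2}$, elementary Gaussian integrals give
\begin{equation}
\gamma(\mathcal P)=p,\qquad v_{\mathcal P}=1+\varrho^2,\qquad p|y_z|^2=\theta,\qquad v_{\mathcal A_z}=v_{\mathcal P}-|y_z|^2,\qquad\sum_zy_z^2=0 .
\end{equation}
Also $p_{\rm pass}=p+O(\eta)$. By Eq.~(\ref{eq:DE1}),
\begin{equation}
p\,\chi(Z;E_1|{\rm pass})=\theta\kappa\mathcal F(C)+O(\eta^{3/2}\ell^3).
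\end{equation}
Put $\bar v=1+\kappa\varrho^2$. Up to $O(\eta^{3/2}\ell^4)$, Eq.~(\ref{eq:SE2}) gives
\begin{equation}
\begin{aligned}
p\,\chi(Z;E_2|{\rm pass})&=p\big[g(r\bar v)-g(r\bar v-r\kappa\theta/p)\big]\\
&\ge\theta\kappa r\ln\frac1{r\bar v}\ \ge\ \theta\big[\mathcal G_\kappa(r)-\kappa r(1+\varrho^2)-r^2\big].
\end{aligned}
\end{equation}
The first inequality uses the concavity of $g$ and $g'(x)\ge\ln(1/x)$. The second uses Eq.~(\ref{eq:Gbound}) and $\ln\bar v\le\varrho^2$. Applying Eq.~(\ref{eq:super}) to $Z$ conditioned on passing, and using Eq.~(\ref{eq:IE}), we obtain
\begin{equation}
p_{\rm pass}\,\chi(Z;E|{\rm pass})\ge\theta\big[\chi_0-\kappa\nb(1+\varrho^2)\big]-O(\eta^{3/2}\ell^4).
\end{equation}

Finally, the probability of $z$ given $x$ and passing is $\frac14[1+2\sqrt{\kappa\eta}\,\re(\bar y_z\alpha_x)+O(\eta)]$. Expanding the mutual information to second order gives
\begin{equation}
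p_{\rm pass}I(X;Z|{\rm pass})=\theta\kappa\eta\alpha^2+O(\eta^{3/2})=\theta I(X;Y)+O(\eta^{3/2}).
\end{equation}
Since $\chi_0\ge\chi^*-O(\eta^2\ell)$ by Theorem~\ref{th:tight}, the last two relations prove Theorem~\ref{th:quadrant}.

\end{document}
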